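\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\title{Tightness of the Kesten-Stigum Bound Does Not Decide\\ the Type of Replica Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the type of glassy phase that an antiferromagnetic binary channel produces on sparse random graphs of large fixed degree. Let $p$ be the product of the two stationary probabilities. Slightly past the transition, the M\'ezard-Parisi formula needs infinitely many steps of replica symmetry breaking if $p>(4-\sqrt2)/12$, and exactly one step if $p<(4-\sqrt2)/12$. Since the Kesten-Stigum bound is tight for $p>1/6$, the predicted correspondence between tightness and full replica symmetry breaking fails on an explicit interval of channels. On Erd\H{o}s-R\'enyi graphs we obtain an exact one-step formula for the free energy. On cubic graphs we show that the breaking is full everywhere beyond the Kesten-Stigum bound.
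\end{abstract}

\section{Introduction}

Let $\pi=(\pi_+,\pi_-)$ be a positive probability vector, let $\chi:\{\pm\}\to\mathbb R$ have mean $0$ and variance $1$ under $\pi$, and let
\[
M_{ij}=\pi_j\bigl(1+\theta\chi(i)\chi(j)\bigr)
\]
be the binary channel with stationary distribution $\pi$ and second eigenvalue $\theta$. We assume that $\theta=-\tau<0$ and that $M$ has positive entries, that is, $\tau\max\chi^2<1$. On a tree with branching number $b$, the root can be reconstructed from distant levels whenever $b\theta^2>1$. This is the Kesten-Stigum bound, and it is called \emph{tight} if reconstruction fails otherwise. On a finite graph $G$, the same channel defines a spin system with partition function
\[
Z_G=\sum_{\sigma}\prod_{v}\pi(\sigma_v)\prod_{uv\in G}\bigl(1-\tau\chi(\sigma_u)\chi(\sigma_v)\bigr).
\]
If $G$ is regular, this is the Ising antiferromagnet in a uniform field.

Borgs, Chayes, Mossel and Roch \cite{BCMR} proved that the bound is tight for nearly symmetric channels. Following M\'ezard and Montanari \cite{MM}, they described a conjectural consequence for random graphs: the glassy phase should have one step of replica symmetry breaking when the bound is not tight, and full replica symmetry breaking when it is. They asked for a rigorous formulation, and for a proof or a disproof. We answer this question for binary channels at large degree. The first half of the prediction is true and the second is false, and we find the boundary that really separates the two glassy phases.

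\subsection{Definitions and Main Result}

We consider two ensembles of graphs on $n$ vertices. The \emph{regular} ensemble is the configuration model of degree $b+1$. The \emph{Erd\H{o}s-R\'enyi} ensemble has $\mathrm{Poisson}(bn/2)$ edges with independent uniform endpoints. The degree $D$ and the offspring number $D'$ are $b+1$ and $b$ in the first case, and both are $\mathrm{Poisson}(b)$ in the second. The reconstruction problem is posed on the (observed) tree with offspring number $D'$. Put $d=\E D$ and $F=\limsup n^{-1}\E\log Z_G$.

Given $k\ge0$, let $\X_k=[\min\chi,\max\chi]$, and let $\X_{l-1}$ be the space of probability measures on $\X_l$. A \emph{$k$-step order parameter} is a probability measure $\nu$ on $\X_0$ together with weights $0\le m_1\le\dots\le m_k\le1$. It generates a chain $\xi_0\sim\nu$, $\xi_l\sim\xi_{l-1}$, $x=\xi_k$. We call independent copies of this chain \emph{legs}. For a continuous function $f$ of the final values of several legs, set $f_k=f$,
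\begin{equation}\label{rec}
f_{l-1}=\frac1{m_l}\log\E\bigl[e^{m_lf_l}\mid\text{level }l-1\bigr],\qquad Tf=\E f_0,
\end{equation}
where a zero weight means a plain conditional expectation. The M\'ezard-Parisi functional \cite{MP} is
\[
P(\nu)=\E\,T\log Z_D-\frac d2\,T\log(1-\tau x_1x_2),\qquad
Z_n=\sum_{s=\pm}\pi(s)\prod_{i\le n}\bigl(1-\tau\chi(s)x_i\bigr).
\]
Let $P_k$ be its minimum over $k$-step order parameters, which exists by compactness. Then $0\ge P_0\ge P_1\ge\cdots$.

The interaction belongs to the class of Panchenko and Talagrand, so two known theorems apply. In both ensembles, $F\le P_k$ for every $k$ \cite{FL,PT,LO}. In the Erd\H{o}s-R\'enyi ensemble, $F=\inf_kP_k$ \cite{OAI}; see also \cite{Pan26}.

\begin{definition}[Type]
The model is \emph{replica symmetric} if $P_0=P_1=P_2=\cdots$. It is \emph{one-step} if $P_0>P_1=P_2=\cdots$. It is \emph{full} if $P_0>P_1>P_2>\cdots$.
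\end{definition}

In a full model, no finite-step formula gives the free energy. In a one-step Erd\H{o}s-R\'enyi model, $F=P_1<P_0$. Write
\[
p=\pi_+\pi_-,\qquad p_*=\frac{4-\sqrt2}{12}=0.2154\ldots
\]

\begin{theorem}[Main Result]\label{main}
For each $\pi$ there are $\lambda_c\in(0,1]$ and $\varepsilon>0$, with $\lambda_c=1$ if and only if $p\ge1/6$, such that the following hold in both ensembles when $b\theta^2=\lambda$ and $b\ge b_0(\pi,\lambda)$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c$, the model is replica symmetric.
\item[(ii)] If $p<p_*$ and $\lambda_c<\lambda<\lambda_c+\varepsilon$, the model is one-step.
\item[(iii)] If $p>p_*$ and $1<\lambda<1+\varepsilon$, the model is full.
\end{enumerate}
Moreover, for $b\ge b_0(\pi)$, the Kesten-Stigum bound is tight if $p>1/6$ and is not tight if $p<1/6$.
\end{theorem}

At the smallest degree there is no one-step phase at any temperature.

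\begin{theorem}[Cubic Graphs]\label{cubic}
In the regular ensemble with $b=2$, the model is full whenever $2\theta^2>1$.
\end{theorem}

\subsection{Previous Results}

The bound $b\theta^2>1$ comes from \cite{KS}. It is tight for symmetric \cite{BRZ} and nearly symmetric \cite{BCMR} binary channels, but not for very asymmetric ones \cite{Mossel}. Using the large-degree method of Sly \cite{Sly}, Liu and Ning \cite{LN} found the boundary $p=1/6$ on regular trees. The last sentence of Theorem~\ref{main} is therefore theirs in the regular case. We prove it in Appendix~\ref{apprec} because we also need Poisson trees.

On random regular graphs, the zero-field antiferromagnet departs from its annealed free energy exactly at the Kesten-Stigum bound \cite{CLMS}. That result does not identify the phase beyond. Exact one-step formulas are known for independent sets at very large degree \cite{DSS} and for NAE-SAT with long clauses \cite{SSZ}. Both are zero-temperature results that rely on frozen variables. For independent sets at small degree, Harangi \cite{Har} found numerically that additional steps improve the bound.

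As the degree grows, diluted models converge to Gaussian ones \cite{DMS}. For the Sherrington-Kirkpatrick model, full replica symmetry breaking was established in \cite{ACZ,Zhou,Lop}. Our treatment of the Gaussian limit uses the function $\Gamma$ and its derivatives as in \cite{AC1,Zhou,Lop}, and the control representation of \cite{AC2}. That a continuous transition can lead to a one-step phase was predicted for the Potts glass by Gross, Kanter and Sompolinsky \cite{GKS}.

Convergence to a Gaussian model does not determine the type at a fixed degree, since it cannot detect levels whose size tends to zero. Our main tool handles levels of every size. We split a level in two, and let each leg reveal its variable at the earlier half with probability $t$. At a minimizer, the resulting first variation $I(t)$ has double zeros at $0$ and $1$. Its second derivative excludes small stable levels. Its fourth derivative forces the last level to split.

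\subsection{Reconstruction and Replicas}

\paragraph{The Prediction.} Theorem~\ref{main} gives three regimes.
\begin{center}
\begin{tabular}{llll}
Channel & Kesten-Stigum bound & Predicted type & Actual type\\\hline
$p<1/6$ & not tight & one-step & one-step\\
$1/6<p<p_*$ & tight & full & one-step\\
$p_*<p\le1/4$ & tight & full & full
\end{tabular}
\end{center}
For example, $\pi=(1/4,3/4)$ is a counterexample. Tightness is governed by a third derivative of $I$, and the type by a fourth derivative.

\paragraph{Scope.} In Theorem~\ref{main}, $\lambda$ is fixed before the degree, so a window around $\lambda_c$ that shrinks as $b$ grows is not covered. In the regular ensemble, part (ii) says that $P_1$ is the best M\'ezard-Parisi bound. We claim $F=P_1$ only for Erd\H{o}s-R\'enyi graphs. Our statements concern the free energy formula, and we do not study the overlap distribution of the finite system.

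\section{Preliminaries and General Result}

Let $\kappa=\E_\pi\chi^3$. Then $\chi^2=1+\kappa\chi$ and $\kappa^2=p^{-1}-4$. The second, third and fourth cumulants of $\chi$ are $1$, $\kappa$ and $\kappa^2-2$. The letter $C$ denotes constants that depend only on $\pi$ and $\lambda$, and never on $k$.

\subsection{Order Parameters}

Set $m_0=0$ and $m_{k+1}=1$. Put $\bar x_l=\E[x\mid\xi_l]$ and $q_l=\E\bar x_l^2$. For $f$ as in (\ref{rec}), the variables
\[
W_l=\exp\sum_{j\le l}m_j(f_j-f_{j-1}),\qquad W=W_k,
\]
are probability densities. We call $W$ the \emph{tilt}. The recursion is defined and smooth for all real weights. It is increasing in each weight, and convex in $f$ for nonnegative weights. For a fixed model, quantities involving $n$ legs grow at most exponentially in $n$, so we may differentiate under the expectation over $D$.

A variable on a filtered probability space defines an order parameter through its iterated conditional laws. The value of $P$ is unchanged if we merge adjacent levels of equal weight, merge a level of weight $0$ into level $0$, or delete a \emph{trivial} level $l$, meaning one for which $\xi_{l-1}$ is a.s.\ a point mass. If $m_k=1$, we may replace $x$ by $\bar x_{k-1}$, since $Z_n$ and $1-\tau x_1x_2$ are affine in each variable. Hence:
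\begin{equation}\label{reduced}
\text{if $P_k<P_{k-1}$, every $k$-step minimizer has $0<m_1<\dots<m_k<1$ and no trivial level.}
\end{equation}

For such weights, let $(v_\alpha)_{\alpha\in\mathbb N^k}$ be the Ruelle probability cascade. Run each leg down the tree $\mathbb N^k$, with children drawing independently from the state of their parent, to obtain a field $x(\alpha)$. We use three standard facts \cite[Chapters 2 and 4]{Pan13}.
\begin{itemize}
\item $Tf=\E\log\sum_\alpha v_\alpha e^{f(x_1(\alpha),\dots,x_n(\alpha))}$.
\item Two samples from $v$ share exactly $l$ levels with probability $m_{l+1}-m_l$.
\item The law of the tree spanned by samples from $v$ is unchanged when $v$ is reweighted by $e^f$.
\end{itemize}
Let $B(\nu,\nu')=-T\log(1-\tau xx')$, where the two legs come from $\nu$ and $\nu'$, and extend $B$ bilinearly. Write $\nu(\alpha^1,\dots,\alpha^r)$ for the expectation of $\prod_ax(\alpha^a)$ over one leg. Expanding the logarithm gives
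\begin{equation}\label{edge}
B(\nu,\nu')=\sum_{r\ge1}\frac{\tau^r}r\,\E\bigl[\nu(\alpha^1,\dots,\alpha^r)\,\nu'(\alpha^1,\dots,\alpha^r)\bigr],
\end{equation}
where the $\alpha^a$ are samples from $v$.

\subsection{The Gaussian Functional}

Let $\zeta$ be a probability measure on $[0,2]$, let $m(s)=\zeta[0,s]$, and let $h\in\mathbb R$. Write $\Phi_j=\partial_z^j\Phi$, where $\Phi$ solves the Parisi equation
\[
\partial_s\Phi=-\tfrac\lambda2\bigl(\Phi_2+m(s)\Phi_1^2\bigr),\qquad \Phi(2,z)=\log\E_\pi e^{z\chi-\lambda\chi^2}.
\]
To the right of $\supp\zeta$ we have $\Phi(s,z)=\log\E_\pi e^{z\chi-\lambda s\chi^2/2}$. Let $X_0=h$ and $dX=\lambda m\Phi_1\,ds+\sqrt\lambda\,dw$, with $w$ a Brownian motion. Define
\[
\G(\zeta,h)=\Phi(0,h)+\frac\lambda4\int s^2\,d\zeta,\qquad
\Gamma(s)=\E\,\Phi_1(s,X_s)^2,\qquad H(s)=\int_0^s(\Gamma(u)-u)\,du.
\]
Up to affine changes the terminal condition is $\log\cosh$, so the standard theory applies \cite{AC1,AC2,JT}. The $\Phi_j$, $j\ge1$, are bounded. The function $\Phi$, its $z$-derivatives and the law of $X_s$ are continuous in $(\zeta,h,\lambda)$, and $\Phi$ is Lipschitz in $m\in L^1$. The first variation of $\G$ is $\frac\lambda2\int\delta m(s)(\Gamma(s)-s)\,ds$.

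Along $X$, It\^o's formula shows that $\Phi_1$, $\Phi_2$, $\Phi_3$ have drifts $0$, $-\lambda m\Phi_2^2$, $-3\lambda m\Phi_2\Phi_3$, and that $\Phi_j$ has martingale part $\sqrt\lambda\,\Phi_{j+1}dw$. Put
\begin{equation}\label{Q}
Q_2=\Phi_2^2,\qquad Q_3=\Phi_3^2-2m\Phi_2^3,\qquad Q_4=\Phi_4^2-12m\Phi_2\Phi_3^2+6m^2\Phi_2^4.
\end{equation}
Then $\Gamma'=\lambda\E Q_2$, and $\Gamma''=\lambda^2\E Q_3$ almost everywhere. Where $m$ is constant, $\Gamma'''=\lambda^3\E Q_4$.

\begin{lemma}[Stationarity]\label{stat}
The functional $\G$ attains its minimum. At any minimizer, $\Gamma(0)=0$, $\Gamma<1$, and $0\in\supp\zeta\subset\arg\max H$. Every maximizer $s$ of $H$ satisfies $\Gamma(s)=s$.
\end{lemma}
\begin{proof}
We have $\Phi(0,h)\ge\max_s\chi(s)h-C$, and $\chi$ takes both signs. So the minimum exists, and optimality in $h$ gives $\Phi_1(0,h)=0$. Thus $\Phi_1(s,X_s)$ is a centered martingale. It takes values in $(\min\chi,\max\chi)$, where $x^2<1+\kappa x$, so $\Gamma<1$. Moving $\zeta$ toward $\delta_s$ changes $\G$ at rate $\frac\lambda2(\int H\,d\zeta-H(s))$. Hence $\zeta$ lives on the maximizers of $H$, which are zeros of $\Gamma(s)-s$. If $q=\min\supp\zeta>0$, then $\Gamma''=\lambda^2\E\Phi_3^2>0$ on $(0,q)$. This gives $\Gamma(s)<s$ on $(0,q)$ and $H(q)<H(0)$, a contradiction.
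\end{proof}

Parts (i) and (ii) of Theorem~\ref{main} come from the following general statement.

\begin{theorem}[Transfer]\label{transfer}
Fix $\pi$, $\lambda$ and $r\in\{0,1\}$. Suppose that, for every minimizer of $\G$, the function $H$ has at most $r+1$ maximizers and $\Gamma'<1$ at each of them. Then, for all large $b$, we have $P_k=P_r$ for every $k\ge r$.
\end{theorem}

\section{Level Operations}

In this section $b$ is arbitrary. Let $K_l(\xi_l,\xi_l')$ be minus the level-$l$ value of $\log(1-\tau xx')$, so that $B(\nu,\nu')=\iint K_0\,d\nu\,d\nu'$. Let $L_l=1-e^{-m_{l+1}K_l}$.

\begin{lemma}[Positivity]\label{pos}
Let $0<m_1<\dots<m_k<1$. Then $\sup|L_l|<1$, and $L_l(\xi,\xi')=\sum_ig_i(\xi)g_i(\xi')$ for continuous functions $g_i$ that separate the points of $\X_l$. Moreover, $B(\nu-\nu',\nu-\nu')>0$ whenever $\nu\ne\nu'$.
\end{lemma}
\begin{proof}
The first claim holds for $L_k=\tau xx'$. Suppose it holds for $L_l$. A power series in $L_l$ with positive coefficients in all degrees at least $1$ is a kernel of the same form. Its features are multiples of all the nonconstant monomials in the $g_i$. By the Stone-Weierstrass theorem, their integrals determine a probability measure on $\X_l$. Now
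\[
L_{l-1}(\xi,\xi')=\iint\bigl(1-(1-L_l)^{m_l/m_{l+1}}\bigr)\,d\xi\,d\xi',
\]
and the integrand is such a series. So $L_{l-1}$ has the required form. Also $\sup|L_{l-1}|=\max_\xi L_{l-1}(\xi,\xi)<1$. Finally, $K_0=-m_1^{-1}\log(1-L_0)$ is such a series too.
\end{proof}

Let $R_n=Z_n^{-1}\sum_s\pi(s)\chi(s)\prod_{i\le n}(1-\tau\chi(s)x_i)$. It is strictly decreasing in each $x_i$, and
\[
Z_{n+1}(x_1,\dots,x_n,y)=Z_n\cdot(1-\tau R_ny).
\]
Take $D'$ legs from $\nu$, with $D'$ drawn at level $0$, and apply the tilt of $\log Z_{D'}$. Let $\R\nu$ be the order parameter of the variable $R_{D'}$ under the tilted measure.

\begin{lemma}[Adding an Edge]\label{add}
For arbitrary real weights,
\begin{equation}\label{grad}
\frac{d}{d\eta}\Big|_{\eta=0}P\bigl(\nu+\eta(\mu-\nu)\bigr)=-d\,B(\R\nu-\nu,\mu-\nu).
\end{equation}
In particular, a $k$-step minimizer with $0<m_1<\dots<m_k<1$ satisfies $\R\nu=\nu$.
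\end{lemma}
\begin{proof}
Let $f=\log Z_{D'}$, let $(\hat\xi_l)$ be the chain of $R_{D'}$ under the tilt, and add a leg $(\xi'_l)$ from $\mu$. The level-$l$ value of $\log Z_{D'+1}$ is $f_l-K_l(\hat\xi_l,\xi_l')$. This follows by downward induction, since $e^{m_l(f_l-f_{l-1})}$ is the tilted transition density. So the new leg contributes $-B(\R\nu,\mu)$. As $\E[Dg(D-1)]=d\,\E g(D')$ for every $g$, we obtain (\ref{grad}). For the last claim, take $\mu=\R\nu$ and use Lemma~\ref{pos}.
\end{proof}

Fix $\nu$ and a level $l\ge1$, and write $m=m_l$. A \emph{refinement} is a $(k+1)$-step parameter in which level $l$ is replaced by two levels $l^-$ and $l^+$, and which gives back $\nu$ when these are merged. We denote its value by $P(c;u,v)$ when $l^-$ and $l^+$ have weights $u$ and $v$. In the refinement $c_0$, nothing is revealed at $l^-$. In the refinement $c_1$, all of $\xi_l$ is revealed at $l^-$. Put
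\[
c_t=(1-t)c_0+tc_1,\qquad J(c)=\partial_uP(c;m,m),\qquad I(t)=J(c_t).
\]

\begin{lemma}[Splitting a Level]\label{split}
If $\R\nu=\nu$, then $I(0)=I'(0)=I'(1)=0$ and $I(1)=\partial P(\nu)/\partial m_l$. If $P_k<P_{k-1}$ and $\nu$ is a $k$-step minimizer, then
\begin{equation}\label{double}
I(0)=I'(0)=I(1)=I'(1)=0.
\end{equation}
If in addition $P_{k+1}=P_k$, then $J(c)\le0$ for every refinement $c$.
\end{lemma}
\begin{proof}
The value $P(c_0;u,v)$ is that of $\nu$ with $m_l=v$, and $P(c_1;u,v)$ is that of $\nu$ with $m_l=u$. This gives $I(0)$ and $I(1)$.

With weights $(u,m)$ we have $\R c_0=c_0$ for all $u$. By (\ref{grad}), $\partial_tP(c_t;u,m)=0$ at $t=0$, so $I'(0)=0$. With weights $(m,v)$ we have $\R c_1=c_1$ for all $v$, so $\partial_t\partial_vP=0$ at $(c_1;m,m)$. Since $P(c_t;u,u)$ does not depend on $t$, we also have $\partial_t(\partial_u+\partial_v)P=0$ there. Hence $I'(1)=0$.

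For a minimizer, (\ref{reduced}) and Lemma~\ref{add} apply, and $m_l$ can be moved in both directions. This proves (\ref{double}). Finally, $P(c;u,m)\ge P_{k+1}$ for $u$ slightly below $m$, while $P(c;m,m)=P_k$.
\end{proof}

Let $\Psi(y)=y\log y$. For $m>0$, differentiating (\ref{rec}) at $u=v=m$ gives
\begin{equation}\label{du}
\partial_uTf=m^{-2}\,\E\Bigl[W_{l-1}e^{-mf_{l-1}}\bigl(\Psi(e^{mf_{l^-}})-\Psi(e^{mf_{l-1}})\bigr)\Bigr].
\end{equation}
In a refinement, let $\rho\in\X_{l-1}$ be the conditional law of $\xi_l$ given level $l^-$. Here $\xi_0,\dots,\xi_{l-1}$ refer to the merged chain, so that $\E[\rho\mid\xi_0,\dots,\xi_{l-1}]=\xi_{l-1}$. We write $B_u$ for $B$ with weights $(u,m)$, and $\dot B=\partial_uB_u|_{u=m}$.

\begin{lemma}[Comparing Refinements]\label{strict}
Let $0<m_1<\dots<m_k<1$, and let $e=c'-c$ be the difference of two refinements. Then $-\dot B(e,e)\ge0$. Equality forces $(\xi_{l-1},\rho)$ to have the same law under $c$ and $c'$.
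\end{lemma}
\begin{proof}
For $f=\log(1-\tau xx')$ we have $e^{mf_{l^-}}=1-L$, where $L=L_{l-1}(\rho,\rho')$, and
\[
W_{l-1}e^{-mf_{l-1}}=A:=\prod_{j<l}\bigl(1-L_j(\xi_j,\xi_j')\bigr)^{-(m_{j+1}-m_j)/m_{j+1}}.
\]
The merged chain has the same law under $c$ and $c'$, and $L$ is bilinear. Hence $A\Psi(e^{mf_{l-1}})$, $A$ and $AL$ all integrate to zero against $e\otimes e$. Since $\Psi(1-L)=-L+\sum_{r\ge2}L^r/(r(r-1))$, formula (\ref{du}) gives
\[
-m^2\dot B(e,e)=\iint A\Bigl(1+L+\sum_{r\ge2}\frac{L^r}{r(r-1)}\Bigr)de\,de.
\]
Every factor is a power series with all coefficients positive. By Lemma~\ref{pos}, the right side is a sum of squares. Among them, with positive coefficient, is $(\int g(\xi_{l-1})g'(\rho)\,de)^2$ for any two monomials $g,g'$ in the features of $L_{l-1}$. These products span a dense subspace.
\end{proof}

\section{Cubic Graphs}

We first treat $D=3$, where no approximation is needed because $I$ is a polynomial of degree at most three.

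\begin{proof}[Proof of Theorem~\ref{cubic}]
\emph{Each step forces another.} Suppose that $P_{k+1}=P_k<P_{k-1}$, and split the last level of a minimizer. By (\ref{double}), $I$ vanishes identically. So $c=c_{1/2}$ maximizes $J$ among all refinements.

Let $c'=\R c$, computed with weights $(m,m)$. It is a refinement of $\R\nu=\nu$. Put $e=c'-c$. The form $B_m(\cdot,e)$ vanishes, because $c$ and $c'$ merge to the same parameter. Differentiating (\ref{grad}) in $u$ therefore shows that the derivative of $J$ at $c$ in the direction $e$ is $-3\dot B(e,e)$. It cannot be positive. By Lemma~\ref{strict}, the pair $(\xi_{k-1},\rho)$ has the same law under $c$ and $c'$.

Under $c$, the measure $\rho$ is always either $\xi_{k-1}$ or a point mass. Under $c'$, the following event has positive probability: the first leg reveals $x_1$, the second reveals nothing, and the supports $A_1,A_2$ of their states at level $k-1$ each contain more than one point. On this event $\rho$ has support $R_2(x_1,A_2)$, and $\xi_{k-1}$ has support $R_2(A_1,A_2)$. By strict monotonicity, the first set is not a point, and the two sets differ in their minimum or their maximum. This is a contradiction.

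\emph{The first step.} Suppose that $P_1=P_0$, and let $\nu$ be a $0$-step minimizer, so that $\R\nu=\nu$. Regard $\delta_\nu$ as a one-step parameter of weight $0$. It is also a fixed point, and we split its level. At weight $0$, we have $\partial_uTf=\frac12\E\,\mathrm{Var}(\E[f\mid x_V])$, where $V$ is the set of revealed legs and the variance is taken for fixed $V$. So $I(t)=a_1t+a_2t^2+a_3t^3$, where $2a_3$ is the squared norm of the third-order Hoeffding component of $\log Z_3$. Lemma~\ref{split} gives $a_1=0$ and $I(1)=-a_3/2$. Since $P_1=P_0$, we also have $I(1)\ge0$. Thus $a_3=0$, and all third mixed differences of $\log Z_3$ vanish on $(\supp\nu)^3$.

Up to functions of one variable, $\log Z_3=\log\cosh(y_1+y_2+y_3)$, with $y_i$ strictly monotone in $x_i$. The second mixed difference of $\log\cosh$ at $z$, with steps $a,a'>0$, is
\[
\log\frac{\cosh(2z+a+a')+\cosh(a+a')}{\cosh(2z+a+a')+\cosh(a-a')}.
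\]
It takes each value at most twice, so $\supp\nu$ has at most two points. If it had two, then $\supp\R\nu$ would have three. Hence $\nu=\delta_x$ with $x=R_2(x,x)$, which means that $x=0$ and $P_0=0$.

Now let $x=\pm\eta$ be a fair sign drawn at level $1$. At $m_1=1$ the value of $P$ is $0$. With $Z_3=1+\tau^2\sum_{i<j}x_ix_j+O(\eta^3)$, we get
\[
\frac{\partial P}{\partial m_1}=\E\Psi(Z_3)-\tfrac32\E\Psi(1-\tau x_1x_2)=\tfrac34\tau^2(2\tau^2-1)\eta^4+O(\eta^5).
\]
This is positive for small $\eta$. Lowering $m_1$ gives $P_1<0$, a contradiction.
\end{proof}

\section{Large Degrees}

Now $\lambda$ is fixed, $\tau=\sqrt{\lambda/b}$ and $b\to\infty$. The number of levels may grow arbitrarily with $b$. To an order parameter we attach
\[
h_b=-b\tau\,\E x,\qquad \zeta_b=\sum_{l=0}^k(m_{l+1}-m_l)\,\delta_{q_l}.
\]
Jensen's inequality and $B(\nu,\nu)\ge0$ give $P(\nu)\ge\frac db\max_s\chi(s)h_b-C$. So $h_b$ is bounded for minimizers, and then $q_l\le1+\kappa\E x\le2$ for large $b$. We pass to subsequences freely, and assume that $(\zeta_b,h_b)\to(\zeta,h)$.

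\subsection{The Gaussian Limit}

Take $n$ legs, where $n=b+O(1)$ or $n\sim\mathrm{Poisson}(b)$, and add an external field:
\[
f(z)=\log\sum_s\pi(s)e^{z\chi(s)}\prod_{i\le n}\bigl(1-\tau\chi(s)x_i\bigr).
\]
Let $W$ be the tilt of $f(0)$.

\begin{proposition}[Convergence]\label{clt}
We have $P(\nu)\to\G(\zeta,h)$. If $l=l_b$ is a level with $q_l\to s$, then for every polynomial $Q$,
\[
\E\bigl[W\,Q\bigl(f_l'(0),\dots,f_l''''(0)\bigr)\bigr]\longrightarrow\E\,Q(\Phi_1,\dots,\Phi_4)(s,X_s).
\]
\end{proposition}
\begin{proof}
Let $S_j=-\tau\sum_i\bar x_{j}^{(i)}$, where $i$ runs over the legs. By Taylor expansion and the law of large numbers,
\[
f(z)=\log\E_\pi e^{(z+S_k)\chi-\lambda q_k\chi^2/2}+o(1)
\]
in probability. Also $|f(z)|\le C(|z|+|S_k|+n\tau^2)$, and all exponential moments of the right side are bounded. We have $|f_j|\le\log\E[e^{|f|}\mid\text{level }j]$ and $\log W=m_kf_k-\sum_{j<k}(m_{j+1}-m_j)f_j$. So $W$ is bounded in $L^2$.

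Suppose first that $k$ is bounded. Given level $j-1$, the increment $S_j-S_{j-1}$ is a sum of independent centered terms of size $O(\tau)$. Its conditional variance is $\lambda(q_j-q_{j-1})+o(1)$ in probability. Similarly, $S_0$ is asymptotically normal with mean $h$ and variance $\lambda q_0$. The central limit theorem and downward induction give, for each $z$,
\begin{equation}\label{conv}
f_l(z)-\Phi(s,S_l+z)\to0\ \text{ in probability},\qquad \E f_0(0)\to\Phi(0,h).
\end{equation}

For general $k$, round all weights down, or up, to multiples of $1/N$. Merge equal weights, but keep level $l$. This bounds $f_l$ and $f_0$ from both sides by recursions with at most $N+2$ levels. Their limits are within $C/N$ of $\Phi$, by its Lipschitz dependence on $m$. So (\ref{conv}) holds in general.

The same argument applies to $T(f(0)+\eta\psi(S_l))$ for a smooth $\psi$ with bounded derivatives. This function is convex in $\eta$, so its derivative at $0$ converges:
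\[
\E[W\psi(S_l)]\to\E\psi(X_s).
\]
By the cascade representation, the $z$-derivatives of $f_l$ are averages of cumulants of $\chi$, and so each is uniformly bounded. Hence (\ref{conv}) extends to these derivatives, and the second claim follows. Finally, (\ref{edge}) gives
\[
\tfrac d2B(\nu,\nu)=\tfrac{d\tau}2(\E x)^2+\tfrac{d\tau^2}4\int s^2d\zeta_b+O(d\tau^3)\to\tfrac\lambda4\int s^2d\zeta.\qedhere
\]
\end{proof}

We record two consequences. First, $f_l'(0)$ is the tilted conditional mean of $R_n$. Therefore
\begin{equation}\label{fix}
\R\nu=\nu\ \text{ and }\ q_l\to s\qquad\text{imply}\qquad\Gamma(s)=s.
\end{equation}
Second, let $q<1$, and draw $x=\sqrt q\,\chi(\sigma)-h/(b\tau)$ with $\sigma\sim\pi$ at a single level of weight $m$. This shows that
\begin{equation}\label{trial}
\limsup P_1\le\G\bigl(m\delta_0+(1-m)\delta_q,\,h\bigr).
\end{equation}

\subsection{The Basic Estimate}

Assume that $P_k<P_{k-1}$, and split level $l$ of a minimizer. Put $\Delta=q_l-q_{l-1}$, $e=c_1-c_0$ and $N=-d\dot B(e,e)$. The level is not trivial, so $N>0$ by Lemma~\ref{strict}. Let $q_{l-1}\to s$, $q_l\to s'$, $m_l\to\bar m$, and put $s_t=s+t(s'-s)$. The point of the next result is that its errors are relative, however small the level is.

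\begin{proposition}[Basic Estimate]\label{basic}
Uniformly in $t\in[0,1]$,
\begin{equation}\label{second}
I''(t)=\tfrac12d\tau^2\Delta^2\,\Gamma'(s_t)-(1+o(1))N,\qquad 0\le N-\tfrac12d\tau^2\Delta^2\le C\tau.
\end{equation}
If $l=k$, then $\Delta>0$, and for $j=3,4$,
\begin{equation}\label{higher}
I^{(j)}(t)=\tfrac12\lambda^j\Delta^j\bigl(\E Q_j(s_t,X_{s_t})+o(1)\bigr),
\end{equation}
where $Q_j$ is given by (\ref{Q}) with $m=\bar m$.
\end{proposition}
\begin{proof}
Write $m=m_l$, and use the cascade with weights $u=m-\delta$ and $v=m$. Say that two replicas \emph{separate} if they agree through level $l^-$ but not through $l^+$. This has probability $\delta$.

The moment $e(\alpha^1,\dots,\alpha^r)$ is at most $C^r$ in absolute value, and it vanishes unless two of its arguments separate. For $r=2$ it equals $\Delta$ on that event. Let $\epsilon_r^2=\E\,e(\alpha^1,\dots,\alpha^r)^2$. Then $\epsilon_1=0$, $\epsilon_2^2=\delta\Delta^2$ and $\epsilon_r^2\le C^r\delta$. By (\ref{edge}),
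\[
B_u(e,e)=\sum_r\tau^r\epsilon_r^2/r,
\]
which gives the bounds on $N$.

For $j\ge2$,
\[
\partial_t^jP(c_t;u,m)=\E\bigl[D(D-1)\cdots(D-j+1)\,Y_j\bigr]+d\,B_u(e,e)\mathbf 1_{j=2}.
\]
Here $Y_j$ is $T\log Z_D$ with the first $j$ legs integrated against $e$ and the others drawn from $c_t$. This derivative vanishes at $\delta=0$. To obtain $I^{(j)}(t)$, we divide it by $-\delta$ and let $\delta\to0$.

\emph{Expansion.} Let $\langle\cdot\rangle$ denote averaging over replicas $(\alpha^a,\sigma^a)$ drawn from the measure proportional to $v_\alpha\pi(\sigma)\prod_{i>j}(1-\tau\chi(\sigma)x_i(\alpha))$. Then
\[
Y_j=\int\E\log\Bigl\langle\prod_{i\le j}\bigl(1-\tau\chi(\sigma)x_i(\alpha)\bigr)\Bigr\rangle\,de^{\otimes j}.
\]
Expand the logarithm about $1$ and multiply out. We get a sum, over $n\ge1$ and sets $U_1,\dots,U_j$ with union $\{1,\dots,n\}$, of terms
\[
\pm\frac{\tau^r}n\,\E\Bigl\langle\prod_{i\le j}e(\alpha^{U_i})\prod_{a\in U_i}\chi(\sigma^a)\Bigr\rangle,\qquad r=\sum_i|U_i|.
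\]
There are at most $C^r$ terms with a given $r$, and a term vanishes unless every $|U_i|\ge2$. The terms with $r=2j$ add up to $\tau^{2j}\Delta^ja_j(u)$, where $a_j$ depends only on the other $D-j$ legs.

\emph{Terms with $r>2j$.} The tree spanned by the $\alpha^a$ has the same law under $\E\langle\cdot\rangle$ as under the original cascade. So for $j=2$, Cauchy-Schwarz bounds these terms by
\[
\sum_{r_1+r_2\ge5}(C\tau)^{r_1+r_2}\epsilon_{r_1}\epsilon_{r_2}\le C\tau^{5/2}B_u(e,e).
\]
Since $\E D(D-1)=bd$, their contribution to $I''$ is $O(\tau^{1/2})N$.

Now let $l=k$, so that $\Delta=\E\,\mathrm{Var}(x\mid\xi_{k-1})>0$. Condition on the levels up to $k-1$. A group of $n$ replicas that agree through $l^-$ contributes $\int x^n\,d\xi_{k-1}$ under $c_1$. Under $c_0$ it contributes a product of moments of $\xi_{k-1}$ of total degree $n$. These differ by at most $C^n\,\mathrm{Var}(x\mid\xi_{k-1})$. Telescoping over the groups gives $|e(\alpha^U)|\le C^{|U|}\Delta$. A term is nonzero only when two replicas separate, which has probability at most $r^2\delta$. So the terms with $r>2j$ total at most $C\tau^{2j+1}\Delta^j\delta$, and contribute $O(\tau\Delta^j)$ to $I^{(j)}$.

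\emph{The main term.} To evaluate $a_j$, replace the first $j$ legs by factors $e^{\sqrt\eta\,\chi g_i}$, where each $g_i$ is a standard Gaussian drawn either at $l^-$ or at $l^+$. To second order, a leg enters only through its two-replica covariance, and the two choices differ by $\eta$ on the event of separation. So the mixed difference over the $j$ choices is $\eta^ja_j(u)+o(\eta^j)$. This difference is smooth in $u$ and $\sqrt\eta$.

Let $\varphi(z)$ be the level-$l^-$ value of the other legs with external field $z$. Let $\mathsf P_y$ denote Gaussian convolution with variance $y$. By (\ref{du}), the $u$-derivative of the mixed difference at $u=m$ is the $j$th difference, with step $\eta$, of
\[
y\mapsto m^{-2}\,\E\Bigl[W_{l-1}e^{-mf_{l-1}}\;\mathsf P_y\Psi\bigl(\mathsf P_{j\eta-y}e^{m\varphi}\bigr)(0)\Bigr].
\]
The prefactor does not depend on $y$. Write $\mathsf P_{j\eta-y}e^{m\varphi}=e^{m\phi}$, so that $\phi$ solves the Parisi equation with $\lambda=1$ and constant weight $m$. The $y$-derivative of $\mathsf P_y\Psi(e^{m\phi})$ is $\frac{m^2}2\mathsf P_y(e^{m\phi}\phi_1^2)$, a constant multiple of the corresponding $\Gamma$. The higher derivatives are thus given by (\ref{Q}). Letting $\eta\to0$ yields
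\[
a_j'(m)=\tfrac12\,\E\bigl[W\,Q_j(\varphi)(0)\bigr],
\]
where $W$ is the tilt of the other legs.

After biasing by $D(D-1)\cdots(D-j+1)$, the number of other legs is $b+1-j$ or $\mathrm{Poisson}(b)$. Apply Proposition~\ref{clt} to $c_t$ with weights $(m,m)$. This parameter has the same $\zeta_b$ as $\nu$, and its level $l^-$ has overlap $q_{l-1}+t\Delta$. So $2a_j'(m)\to\E Q_j(s_t,X_{s_t})$, and this holds along any convergent sequence of values of $t$. Since $\Gamma'=\lambda\E Q_2$ and $N\ge\frac12d\tau^2\Delta^2$, both (\ref{second}) and (\ref{higher}) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Suppose that, along a sequence $b\to\infty$, there are $k>r$ with $P_k<P_{k-1}$. Take $k$-step minimizers. By Lemma~\ref{stat} and the hypothesis, the minimizers of $\G$ have the form in (\ref{trial}). Hence the limit $(\zeta,h)$ minimizes $\G$. Let $\mathcal S$ be the set of maximizers of its function $H$. Each point of $\mathcal S$ is an isolated zero of $\Gamma(s)-s$.

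Consider a level with $q_{l-1}\to s$ and $q_l\to s'$. By (\ref{fix}), $\Gamma(s)=s$ and $\Gamma(s')=s'$. By (\ref{double}) and (\ref{second}),
\[
0=I(1)=\int_0^1(1-t)I''(t)\,dt\longrightarrow\tfrac\lambda2\bigl(H(s')-H(s)\bigr).
\]
So $s\in\mathcal S$ implies $s'\in\mathcal S$. Also $q_0\to0\in\mathcal S$, because $0\in\supp\zeta$. Take any neighborhood of $\mathcal S$ whose closure contains no other zero, and consider the first level that leaves it. By what we just showed, there is no such level for large $b$. Thus $\max_l\mathrm{dist}(q_l,\mathcal S)\to0$.

There are $k+1>|\mathcal S|$ overlaps, so some level has $s=s'\in\mathcal S$. For that level, (\ref{second}) gives
\[
I''(t)\le\bigl(\Gamma'(s)-1+o(1)\bigr)N<0\qquad\text{for all }t\in[0,1].
\]
This contradicts $I'(0)=I'(1)$.
\end{proof}

\subsection{Gaussian Minimizers}

Let $\Gamma_0$ and $H_0$ correspond to $(\delta_0,0)$, for which $\G=0$. In this case $X_s$ is distributed as $\lambda s\chi+\sqrt\lambda\,w_s$, and $\Phi_1$ is the posterior mean of $\chi$. So $\Gamma_0(s)=\gamma(\lambda s)$, where
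\[
\gamma(s)=\E\bigl[\E[\chi\mid s\chi+w_s]^2\bigr].
\]
This function is increasing and less than $1$, with $\gamma'(0)=1$ and $\gamma''(0)=\kappa^2-2$. The next lemma is proved in Appendix~\ref{appshape}.

\begin{lemma}[Shape of $\gamma$]\label{shape}
If $p\ge1/6$, then $\gamma$ is strictly concave. If $p<1/6$, it is first strictly convex and then strictly concave.
\end{lemma}

Define $\lambda_c=\sup\{\lambda:H_0\le0\text{ on }[0,2]\}$. By Lemma~\ref{shape}, $\lambda_c=1$ if $p\ge1/6$, and $0<\lambda_c<1$ otherwise.

\begin{lemma}[Onset]\label{onset}
If $\lambda\le\lambda_c$, then $\G(\zeta,h)>0$ unless $(\zeta,h)=(\delta_0,0)$. If $\lambda>\lambda_c$, then $(\delta_0,0)$ is not a minimizer, and $P_1<P_0$ for large $b$.
\end{lemma}
\begin{proof}
For any bounded adapted process $A$, It\^o's formula gives
\[
\Phi(0,h)\ge\E\Bigl[\Phi\Bigl(2,\,h+\lambda\!\int_0^2\! mA\,ds+\sqrt\lambda\,w_2\Bigr)-\frac\lambda2\int_0^2mA^2\,ds\Bigr],
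\]
with equality for $A_s=\Phi_1(s,X_s)$. Use the martingale $A$ that is optimal for $(\delta_0,0)$. Its endpoint is then displaced by $h-\lambda\int(1-m)A\,ds$. Bounding the strictly convex function $\Phi(2,\cdot)$ by its tangent gives $\Phi(0,h)\ge-\frac\lambda2\int(1-m)\Gamma_0\,ds$. Therefore
\[
\G(\zeta,h)\ge-\frac\lambda2\int H_0\,d\zeta.
\]
The inequality is strict unless the displacement vanishes a.s. That forces $h=0$ and $\zeta=\delta_0$, which proves the first claim.

Let $\lambda>\lambda_c$, and let $(\delta_q,h)$ minimize $\G$ among point masses. As in Lemma~\ref{stat}, $\Gamma(0)=0$ and $\Gamma<1$. Since $\partial_q\G=\frac\lambda2(q-\Gamma(q))$, we have $\Gamma(q)=q<1$. If $q>0$, then $H(q)<H(0)$ as in that lemma, and moving some mass to $0$ lowers $\G$. If $q=0$, then $h=0$, and moving some mass to the maximizer of $H_0$ lowers $\G$. In either case, (\ref{trial}) and Proposition~\ref{clt} give $\limsup P_1<\liminf P_0$.
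\end{proof}

By compactness, the pairs with $\G(\zeta,h)\le0$ converge to $(\delta_0,0)$ as $\lambda\downarrow\lambda_c$. Their functions $\Gamma$ converge in $C^1$.

If $p\ge1/6$, then $\gamma(s)<s$ for $s>0$, and we can say more. For each $\eta>0$ there are $s_*,\varepsilon>0$ such that the following holds whenever $1<\lambda<1+\varepsilon$ and $\G(\zeta,h)\le0$:
\begin{equation}\label{small}
\begin{gathered}
\text{all zeros of $\Gamma(s)-s$ lie in $[0,s_*]$, and}\\
\E\bigl|(\Phi_2,\Phi_3,\Phi_4)(s,X_s)-(1,\kappa,\kappa^2-2)\bigr|\le\eta\quad\text{for }s\le s_*.
\end{gathered}
\end{equation}
At the point $(1,\kappa,\kappa^2-2)$, the polynomial $Q_3$ vanishes when $m=\kappa^2/2$. For this value of $m$,
\begin{equation}\label{crit}
Q_4=(\kappa^2-2)^2-\tfrac92\kappa^4.
\end{equation}
This is positive if $\kappa^2<(6\sqrt2-4)/7$, that is, if $p>p_*$. It is negative if $p<p_*$.

\begin{proposition}[Stability]\label{stable}
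If $p<p_*$ and $\lambda-\lambda_c>0$ is small enough, then the hypothesis of Theorem~\ref{transfer} holds with $r=1$.
\end{proposition}
\begin{proof}
We use the following observation. Suppose that $\Gamma'$ is first strictly increasing and then strictly decreasing on an interval that contains all zeros of $\Gamma(s)-s$. Suppose also that $\Gamma(0)=0$, and that $0$ and some $q>0$ both maximize $H$. Since $H(0)=H(q)$, there is a zero $q'\in(0,q)$. By Rolle's theorem, $\Gamma'=1$ once in $(0,q')$ and once in $(q',q)$. Hence $\Gamma'(0)<1$, $\Gamma'(q')>1$ and $\Gamma'(q)<1$, and there are no zeros other than $0,q',q$.

\emph{The case $p<1/6$.} At $\lambda_c$ we have $\Gamma_0'(0)=\lambda_c<1$. So $H_0$ has a positive maximizer as well as $0$, since otherwise $\lambda_c$ could be increased. By Lemma~\ref{shape} the observation applies to $\Gamma_0$. Its conclusions persist under a $C^1$-small perturbation with $\Gamma(0)=0$. So for $\lambda$ near $\lambda_c$, the function $H$ of any minimizer has at most two local maxima, and $\Gamma'<1$ at both.

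\emph{The case $1/6\le p<p_*$.} By Lemmas~\ref{stat} and~\ref{onset}, $H$ is maximized at $0$ and at some $q>0$. It remains to check the shape of $\Gamma'$ on $[0,s_*]$. Let $\mu(s)=\E\Phi_3^2/(2\E\Phi_2^3)$, so that $\Gamma''$ has the sign of $\mu-m$. It\^o's formula gives
\[
(\E\Phi_3^2)'=\lambda\E[\Phi_4^2-6m\Phi_2\Phi_3^2],\qquad(\E\Phi_2^3)'=3\lambda\E[\Phi_2\Phi_3^2-m\Phi_2^4].
\]
By (\ref{small}), it follows that
\[
\mu=\kappa^2/2+O(\eta),\qquad 2\mu'/\lambda=(\kappa^2-2)^2-3\kappa^4-3m\kappa^2+O(\eta).
\]
At $m=\kappa^2/2$, the last expression reduces to (\ref{crit}), which is negative. So there is $c>0$ such that, for small $\eta$, we have $\mu'<0$ wherever $m\ge\kappa^2/2-c$, and $\mu>m$ elsewhere. Since $m$ is nondecreasing, $\mu-m$ changes sign at most once, from positive to negative. The observation therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\lambda<\lambda_c$, the only minimizer of $\G$ is $(\delta_0,0)$. Moreover $H_0<0$ on $(0,2]$ and $\Gamma_0'(0)=\lambda<1$. So (i) follows from Theorem~\ref{transfer} with $r=0$. Part (ii) follows from Proposition~\ref{stable}, Theorem~\ref{transfer} and Lemma~\ref{onset}.

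For (iii), we have $P_1<P_0$ by Lemma~\ref{onset}. If the model is not full along a sequence $b\to\infty$, then there are $k$ with $P_{k+1}=P_k<P_{k-1}$. Split the last level of a $k$-step minimizer. The limit has $\G(\zeta,h)\le0$, so (\ref{fix}) and (\ref{small}) give $s,s'\le s_*$. By (\ref{higher}), uniformly in $t$,
\begin{align*}
2I'''(t)/(\lambda\Delta)^3&=\kappa^2-2\bar m+O(\eta)+o(1),\\
2I''''(t)/(\lambda\Delta)^4&=(\kappa^2-2)^2-12\bar m\kappa^2+6\bar m^2+O(\eta)+o(1).
\end{align*}
By (\ref{double}), $I'''$ vanishes somewhere in $(0,1)$. Hence $\bar m=\kappa^2/2+O(\eta)$. By (\ref{crit}), $I''''>0$ on $[0,1]$ once $\eta$ is small and $b$ is large. Hermite interpolation at the two double zeros now gives
\[
I(1/2)=I''''(t_*)/384>0
\]
for some $t_*\in(0,1)$. This contradicts Lemma~\ref{split}.

The statement about reconstruction is proved in Appendix~\ref{apprec}.
\end{proof}

\appendix
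\section{The Shape of $\gamma$}\label{appshape}

\begin{proof}[Proof of Lemma~\ref{shape}]
Let $A=1/(4p)$, and write $\chi=\kappa/2+\sqrt A\,\sigma$ with $\sigma=\pm1$. The posterior mean of $\sigma$ is $\tanh z$. In the time $t=As$, the process $z$ is a Brownian motion with drift $\sigma$, started at a point $z_0$ with $\cosh^2z_0=A$. Its density is $e^{-t/2}\cosh z/\cosh z_0$ times the heat kernel. Also $\Phi_2=A\sech^2z$ and $\Phi_3^2=4A^3\sech^4z\tanh^2z$. By (\ref{Q}) with $m=1$, $\gamma''(s)$ is a positive multiple of
\[
\int_0^\infty g(r)e^{-r^2/2t}\,dr,\qquad g(r)=\omega(z_0+r)+\omega(z_0-r),\qquad \omega=2\sech^3-3\sech^5.
\]
Since $\int\omega=-\pi/8$, this is negative for large $t$. Since $\omega$ is even and $\int\omega\cosh=0$, we also have $\int_0^\infty g(r)\cosh r\,dr=0$.

We claim that $g$ changes sign at most twice on $(0,\infty)$. Put $u=\cosh^2r$ and $v=u+A-1$. The numbers $\cosh(z_0\pm r)$ have product $v$, and their sum has square $4Au$. Clearing denominators shows that $g$ has the sign of the cubic
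\[
Y(u)=2v^2(4Au-3v)-3(16A^2u^2-20Auv+5v^2).
\]
Its leading coefficient is $8A-6>0$, and $Y(1)=A^2(2A-3)$. If $A>3/2$, it changes sign an even number of times on $(1,\infty)$. If $A\le3/2$, the product of its roots is $(6y^3+15y^2)/(2+8y)<1$, where $y=A-1\in[0,1/2]$. So its roots cannot all exceed $1$. This proves the claim.

All derivatives of $y\mapsto\cosh\sqrt y$ are positive. By Rolle's theorem, this function together with $e^{-ay}$ and $e^{-a'y}$, for distinct $a,a'>0$, forms a Chebyshev system on $[0,\infty)$. The same is true with $e^{-ay}$ and $ye^{-ay}$. A nonzero function that is orthogonal to a Chebyshev system of order three changes sign at least three times. Taking $y=r^2$, we conclude that $\gamma''$ has at most one zero on $(0,\infty)$, counted with multiplicity. The lemma now follows from $\gamma''(0)=\kappa^2-2=p^{-1}-6$, using continuity in $p$ at $p=1/6$.
\end{proof}

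\section{The Reconstruction Threshold}\label{apprec}

Let $r_j$ be the second moment of the posterior mean of $\chi$ at the root, given the tree and its $j$th level. This sequence decreases from $r_0=1$, and reconstruction fails exactly when it tends to $0$. The law of the posterior mean evolves by $\R$, applied to a single level of weight $1$. So Proposition~\ref{clt} gives
\[
r_{j+1}=\gamma(\lambda r_j)+o(1)
\]
as $b\to\infty$, uniformly in $j$.

If $p<1/6$, choose $\lambda<1$ and $s\in(0,1)$ with $\gamma(\lambda s)>s$. For large $b$ we get $r_j\ge s$ for all $j$, so the bound is not tight.

Let $p>1/6$. Lowering $\tau$ amounts to cutting edges at random, so it suffices to treat $\lambda=1$. Since $\gamma(s)<s$, the limit $r_\infty$ tends to $0$ as $b\to\infty$. We show that it equals $0$ for large $b$.

Fix $j$, put $q=r_j$, and add the children one at a time, as in \cite{BCMR}. Let $x$ be the posterior mean at the root after $n$ children, and let $y$ be the posterior mean at the next child. Both are centered, and their joint law has density $1-\tau xy$ with respect to the product law. The new posterior mean is
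\[
x-\frac{\tau yV}{1-\tau xy},\qquad V=1+\kappa x-x^2.
\]
Let $a_n=\E x^2$ and $\beta_n=\E x^4$. By the martingale property,
\begin{align*}
a_{n+1}-a_n&=\tau^2q\bigl(1+(\kappa^2-2+O(\tau))a_n-2\kappa\E x^3+\beta_n\bigr),\\
\beta_{n+1}-\beta_n&\le C\tau^2q\,(a_n+\tau^2).
\end{align*}
Put $t_n=n\tau^2q$, and let $t_*$ be a small constant. While $t_n\le t_*$, we have $t_n/2\le a_n\le2t_n$ and $\beta_n\le Ca_n(t_*+\tau^2)$. Also $|\E x^3|\le\sqrt{a_n\beta_n}$. Since $\kappa^2<2$, for small $t_*$ and $\tau$ we obtain $a_{n+1}-a_n\le\tau^2q(1-ct_n)$ with $c>0$. Hence
\[
a_n\le t_n-\tfrac c2\tau^4q^2n(n-1)\qquad\text{whenever }t_n\le t_*.
\]
Now average over $n=D'$. By Markov's inequality for the fourth moment, the event $t_n>t_*$ contributes at most $Cq^4$. Therefore $r_{j+1}\le r_j-c'r_j^2+Cr_j^4$, with $c'>0$ and $C$ independent of $b$. As $r_\infty$ is small, this forces $r_\infty=0$. \qed

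\end{document}
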